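\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\MM}{\mathcal M^{3/2}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of global well-posedness for a helical vortex filament in 3D Navier--Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

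\begin{document}
\maketitle

\begin{abstract}
Gancedo and Hidalgo-Torn\'e proved that the 3D Navier--Stokes equations have a unique global smooth helical solution when the initial vorticity is a helical filament of any circulation. We give a short, self-contained proof. We perturb the heat flow of the initial velocity and invert the linearized Duhamel operator by a blow-up argument, which ends in a Liouville theorem for the Lamb--Oseen vortex. One energy inequality then makes the solution global. The construction needs no coordinates adapted to the curve, no estimates for the linearized propagator and no local energy solutions. Our uniqueness class contains the original one, and the local result holds for uniformly $C^1$ chord-arc curves.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We study the incompressible Navier--Stokes equations with unit viscosity,
\begin{equation}\label{NS}
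\pa_tu+u\cdot\na u-\Delta u+\na p=0,\qquad \dv u=0,\qquad t>0,\ x\in\RR^3,
\end{equation}
when the vorticity $\w=\curl u$ starts as a vortex filament:
\begin{equation}\label{data}
\w_0=\alpha\delta_\Gamma,\qquad
\langle\delta_\Gamma,\varphi\rangle=\int_\RR\varphi(\gamma(s))\cdot\gamma'(s)\,ds .
\end{equation}
Here $\alpha\in\RR$ is the circulation, $\gamma$ parametrizes the curve $\Gamma$ by arc length, and $u_0$ is given by the Biot--Savart law. The case of main interest is the helix
\begin{equation}\label{helix}
\Gamma=\{(R\cos\theta,R\sin\theta,\kappa\theta):\theta\in\RR\},\qquad R\ge0,\quad\kappa\ne0.
\end{equation}
Fields on $\RR^2\times\mathbb T$ will be regarded as $x_3$-periodic fields on $\RR^3$.

The datum \eqref{data} has infinite local energy and is critical for the scaling of \eqref{NS}. The general theory in critical spaces \cite{GM,KT} covers only small $|\alpha|$. For large $|\alpha|$, the first results assumed a symmetry that removes vortex stretching. A straight filament gives the Lamb--Oseen vortex, whose stability and uniqueness in the plane were proved in \cite{GW}. Circular filaments were treated in \cite{FS,GS}.

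Bedrossian, Germain and Harrop-Griffiths \cite{BGH} obtained local well-posedness for smooth closed curves and all $\alpha$. They straighten a neighborhood of the curve, split the vorticity, and use weighted estimates for the propagator of the equation linearized at the Lamb--Oseen vortex. Gancedo and Hidalgo-Torn\'e \cite{GH} adapted this scheme to periodic curves. For a helix they continued the solution for all time, by means of a theory of helical local energy solutions. Global results for less singular helical data are in \cite{MTL} (finite energy), \cite{Vila} ($H^1$ perturbations of the Lamb--Oseen vortex) and \cite{GH2} (integrable vorticity).

In this note we reprove the main theorem of \cite{GH} without using any result of \cite{BGH} or \cite{GH}. The observation is that the propagator need not be estimated. It is enough to know that the equation linearized at the Lamb--Oseen vortex has no nonzero solution with zero initial data and size $O(t^{-1/2})$.

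\subsection{General notation}

Throughout, $|\gamma'|=1$ and
\begin{equation}\label{H}
\gamma'\text{ is uniformly continuous},\qquad |\gamma(s)-\gamma(s')|\ge c_0|s-s'|\quad(s,s'\in\RR)
\end{equation}
for some $c_0>0$. This holds for helices, and for every smooth embedded curve with $\gamma(s+L)=\gamma(s)+2\pi e_3$. We write
\[
d(x)=\operatorname{dist}(x,\Gamma),\qquad \ell(t,x)=\sqrt t+d(x).
\]
Constants in $\lesssim$ and $\approx$ may depend on $\alpha$ and $\Gamma$. With $\PP$ the Leray projector, put
\[
U(t)=e^{t\Delta}u_0,\qquad
\BB(u,v)(t)=-\int_0^te^{(t-\tau)\Delta}\PP\dv(u\otimes v)(\tau)\,d\tau .
\]
We use two Morrey norms,
\[
[a]=\sup_{x,\rho}\rho^{-5/2}\int_{B(x,\rho)}|a|,\qquad
\|a\|_{\MM}=\sup_{x,\rho}\rho^{-1}\int_{B(x,\rho)}|a|,
\]
and three norms for fields on $(0,T]\times\RR^3$,
\[
\|v\|_{K_T}=\sup_{t\le T}\sqrt t\,\|v(t)\|_\infty,\qquad
\|v\|_{M_T}=\sup_{t\le T}t^{1/4}[v(t)],\qquad
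\|v\|_{Y_T}=\sup_{t\le T}\|\ell(t)v(t)\|_\infty .
\]
Suprema are essential suprema, and $K_T,M_T,Y_T$ also denote the corresponding Banach spaces.

Let $R_\theta$ be the rotation by $\theta$ about the $x_3$-axis and $S_\theta x=R_\theta x+\kappa\theta e_3$. A field $v$ is \emph{helical} if $v(S_\theta x)=R_\theta v(x)$ for all $\theta$ and $x$.

\subsection{Statement of results and outline of the proof}

\begin{defi}
A \emph{mild solution} on $(0,T]$ with data \eqref{data} is a field $u\in K_T\cap M_T$ such that $u=U+\BB(u,u)$. It is \emph{admissible} if $\|u-U\|_{M_t}\to0$ as $t\to0$. A global admissible solution is one that is admissible on every $(0,T]$.
\end{defi}

\begin{theo}[Local well-posedness]\label{thm:local}
Let $\alpha\in\RR$ and let $\Gamma$ satisfy \eqref{H}. There is an admissible solution $u$ on some interval $(0,T]$, and any two admissible solutions agree where both are defined. The solution is smooth for $t>0$, and for all integers $k,N\ge0$,
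\begin{gather}
|\na^ku|\le C_k\,\ell^{-1-k},\qquad |\w|\le C_N\,t^N\ell^{-2-2N},\label{bounds}\\
t\,\|\w(t)-\curl U(t)\|_\infty\to0\quad\text{as }t\to0.\label{close}
\end{gather}
Moreover $\w$ is bounded in $\MM$, and $\w(t)\to\alpha\delta_\Gamma$ in distributions as $t\to0$.
\end{theo}

\begin{theo}[Global well-posedness for a helical filament]\label{thm:global}
Let $\alpha\in\RR$ and let $\Gamma$ be a helix. There is exactly one global admissible solution with data \eqref{data}. It is smooth and helical, and the conclusions of Theorem \ref{thm:local} hold on every interval $(0,T]$.
\end{theo}

Competing solutions are not required to be helical or periodic. In \cite{GH}, short-time uniqueness is also proved under a closeness condition at $t=0$. We check that it implies ours, so that Theorem \ref{thm:global} contains \cite[Theorem 1.12]{GH}.

\begin{prop}\label{prop:class}
Let $\Gamma$ be smooth and $x_3$-periodic. If $\w$ is a mild solution in the sense of \cite[Definition 1.2]{GH} and satisfies the uniqueness hypothesis of \cite[Corollary 3.14]{GH}, then its velocity is admissible on some $(0,T]$. For a helix, the solution of Theorem \ref{thm:global} belongs to that class.
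\end{prop}

We now describe the proof. The field $w=u-U$ has to solve
\begin{equation}\label{weq}
(I-\LL)w=\BB(U,U)+\BB(w,w),\qquad \LL w=\BB(U,w)+\BB(w,U).
\end{equation}
At scale $\sqrt t$ the curve looks straight, and $U$ looks like a Lamb--Oseen vortex. It follows that $\BB(U,U)$ is small for short times (Section \ref{sec:setting}). The operator $\LL$ is not small. However, if $I-\LL$ were not uniformly invertible on $K_T$ for small $T$, rescaling would produce a nonzero solution of $w=\LL w$ for a straight filament. We exclude this in Section \ref{sec:local}, and then solve \eqref{weq} by contraction. In Section \ref{sec:global} the symmetry follows from uniqueness, and the energy inequality for $w$ prevents blow-up. Proposition \ref{prop:class} is proved in the Appendix.

Several ingredients come from earlier work. The Gaussian energy identity in Proposition \ref{prop:liouville} is due to Gallay and Wayne \cite{GW}. That each axial frequency behaves two-dimensionally as $t\to0$ is the key idea of the linear analysis in \cite{BGH}; we use it only qualitatively. Proving linear estimates by blow-up is classical \cite{Simon}, rescaling to a planar limit was used for vortex rings in \cite{GS}, and the role of the linearization at a self-similar solution was brought out in \cite{JS}. For Morrey norms and pointwise majorants see \cite{GM,Kato,LR}. The helical Ladyzhenskaya inequality is from \cite{MTL}, and energy estimates around an infinite-energy helical background appear in \cite{Vila,GH2}. Since we argue by compactness, we obtain no explicit value for $T$ in Theorem \ref{thm:local}.

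\section{Setting of the fixed point scheme}\label{sec:setting}

\subsection{Kernels and bilinear estimates}

Let $P_\rho(x)=\pi^{-2}\rho(\rho^2+|x|^2)^{-2}$ be the Poisson kernel of $\RR^3$. The operator $e^{t\Delta}\PP\dv$ has a smooth convolution kernel bounded by $C(t+|x|^2)^{-2}$ (Oseen's estimate, see \cite{LR}). Thus
\begin{equation}\label{kernel}
|e^{t\Delta}a|\lesssim P_{\sqrt t}*|a|,\qquad
|e^{t\Delta}\PP\dv F|\lesssim t^{-1/2}P_{\sqrt t}*|F| .
\end{equation}
A dyadic decomposition gives
\begin{equation}\label{morrey}
[a]\approx\sup_{\rho>0}\rho^{1/2}\|P_\rho*|a|\|_\infty .
\end{equation}
By the mean value property, a field with $[a]<\infty$ and $\curl a=0$, $\dv a=0$ vanishes.

Since $|X|^{-2}$ is harmonic in $\RR^4\setminus\{0\}$, we have
\begin{equation}\label{poisson}
P_\rho*\frac1{b^2+|x|^2}=\frac1{(b+\rho)^2+|x|^2},\qquad b\ge0 .
\end{equation}
If $\gamma(s_x)$ is a point of $\Gamma$ nearest to $x$, then \eqref{H} gives $|x-\gamma(s)|\approx d(x)+|s-s_x|$. Hence
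\[
\int_\RR\frac{ds}{b^2+|x-\gamma(s)|^2}\approx\frac1{b+d(x)},
\]
and integrating \eqref{poisson} along the curve we get
\begin{equation}\label{key}
P_\rho*\frac1{b+d}\approx\frac1{b+\rho+d}.
\end{equation}
Likewise $\sqrt t\,\ell^{-3}\approx\int P_{\sqrt t}(x-\gamma(s))\,ds$. The length of $\Gamma$ in a ball of radius $\rho$ is $O(\rho)$, so
\begin{equation}\label{tube}
\|\sqrt t\,\ell(t)^{-3}\|_{\MM}\lesssim1 .
\end{equation}

\begin{lem}\label{lem:bilinear}
With constants depending only on $\alpha$ and $c_0$,
\begin{gather}
\|U\|_{Y_T}\lesssim1,\qquad \|v\|_{K_T}\le\|v\|_{Y_T},\qquad
\|v\|_{M_T}^2\lesssim\|v\|_{K_T}\|v\|_{Y_T},\label{E0}\\
\|\BB(u,v)\|_{Y_T}\lesssim\|u\|_{Y_T}\|v\|_{K_T},\label{E1}\\
\|\BB(u,v)\|_{K_T}+\|\BB(u,v)\|_{M_T}\lesssim\|u\|_{M_T}\|v\|_{K_T}.\label{E2}
\end{gather}
The same bounds hold for $\BB(v,u)$. In particular $\|\LL w\|_{Y_T}\lesssim\|w\|_{K_T}$.
\end{lem}

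\begin{proof}
The Biot--Savart law gives $|u_0|\lesssim\int|x-\gamma(s)|^{-2}ds\approx1/d$. So $|U|\lesssim1/\ell$ by \eqref{kernel} and \eqref{key}. Next,
\[
P_\rho*|v(t)|\lesssim\min\big(t^{-1/2}\|v\|_{K_T},\ \rho^{-1}\|v\|_{Y_T}\big),
\]
and taking the geometric mean proves \eqref{E0}. By \eqref{kernel},
\[
|\BB(u,v)(t)|\lesssim\|v\|_{K_T}\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\,P_{\sqrt{t-\tau}}*|u(\tau)|\,d\tau .
\]
By \eqref{key}, the convolution is at most $C\|u\|_{Y_T}/\ell(t)$, which gives \eqref{E1}. By \eqref{morrey}, it is also at most $C(t-\tau)^{-1/4}\tau^{-1/4}\|u\|_{M_T}$. By Minkowski's inequality, its norm $[\,\cdot\,]$ is at most $\tau^{-1/4}\|u\|_{M_T}$. Integrating in $\tau$ gives \eqref{E2}.
\end{proof}

\subsection{The heat flow at small scales}

When $\Gamma$ is a straight line, we call $U$ a \emph{Lamb--Oseen vortex}. Zero circulation is allowed. For the $x_3$-axis, with $r^2=x_1^2+x_2^2$,
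\[
U=\frac{\alpha(-x_2,x_1,0)}{2\pi r^2}\big(1-e^{-r^2/4t}\big),\qquad
\curl U=\alpha Ge_3,\qquad G=\frac1{4\pi t}e^{-r^2/4t}.
\]
Given $t_n\to0$ and $x_n\in\RR^3$, define
\[
\Rn v(t,x)=\sqrt{t_n}\,v(t_nt,\,x_n+\sqrt{t_n}\,x).
\]
Then $\Rn\BB(u,v)=\BB(\Rn u,\Rn v)$ and $\|\Rn v\|_{K_1}=\|v\|_{K_{t_n}}$. We write $w_n\rightharpoonup w$ if $\sqrt t\,w_n\to\sqrt t\,w$ weakly-$*$ in $L^\infty((0,1)\times\RR^3)$.

\begin{lem}\label{lem:rescale}
Along a subsequence, $\Rn U$ and its curl converge pointwise to a Lamb--Oseen vortex $V$ and its curl. If $\Gamma$ is a line, the axis of $V$ is parallel to it. If $w_n\rightharpoonup w$, then at every point of $(0,1]\times\RR^3$,
\[
\BB(\Rn U,w_n)\to\BB(V,w),\qquad \BB(w_n,\Rn U)\to\BB(w,V).
\]
\end{lem}

\begin{proof}
Let $\gamma(s_n)$ be nearest to $x_n$ and put $\gamma_n(s)=(\gamma(s_n+\sqrt{t_n}s)-x_n)/\sqrt{t_n}$. These curves satisfy \eqref{H} with the same $c_0$. With $\Psi_t=e^{t\Delta}(4\pi|x|)^{-1}$,
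\[
\Rn U(t,x)=\alpha\int_\RR\na\Psi_t(x-\gamma_n(s))\times\gamma_n'(s)\,ds,
\qquad |\na\Psi_t(x)|\lesssim(t+|x|^2)^{-1}.
\]
The curl is given by a similar integral with the heat kernel. If $|\gamma_n(0)|\to\infty$, both integrals tend to $0$ and we take $V=0$. Otherwise we may assume $\gamma_n(0)\to p$ and $\gamma_n'(0)\to e$. Uniform continuity of $\gamma'$ gives $\gamma_n'(s)\to e$ and $\gamma_n(s)\to p+se$. For fixed $(t,x)$ the integrands are $O((1+s^2)^{-1})$, so dominated convergence proves the first two assertions.

Fix $(t,x)$. The difference $\BB(\Rn U-V,w_n)(t,x)$ is bounded by a constant times
\[
\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\big(P_{\sqrt{t-\tau}}*|\Rn U-V|(\tau)\big)(x)\,d\tau .
\]
The convolution is $O(t^{-1/2})$ by \eqref{key}. It tends to $0$ for each $\tau$, because $\Rn U(\tau)\to V(\tau)$ boundedly. So the integral tends to $0$. Finally, $\BB(V,w_n)(t,x)$ is the integral of $\sqrt\tau\,w_n$ against a fixed $L^1$ function, and therefore converges to $\BB(V,w)(t,x)$. The other order of the arguments is identical.
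\end{proof}

\begin{coro}\label{cor:error}
$\beta(T):=\|\BB(U,U)\|_{K_T}\to0$ as $T\to0$.
\end{coro}

\begin{proof}
Otherwise there are $t_n\to0$ and $x_n$ with $|\BB(\Rn U,\Rn U)(1,0)|\ge c>0$. Lemma \ref{lem:rescale} with $w_n=\Rn U$ gives $\BB(V,V)(1,0)\neq0$. But $\curl(V\cdot\na V)=0$, so $\BB(V,V)$ is curl free and divergence free. It lies in $M_1$, and hence vanishes.
\end{proof}

\subsection{Pointwise bounds for derivatives}

\begin{lem}\label{lem:reg}
Let $v\in Y_T$. Assume that either \textup{(i)} $v$ is a mild solution, or \textup{(ii)} $\Gamma$ is a line and $v=\LL v$. Then
\[
|\na^kv|\le C_k\,\ell^{-1-k},\qquad |\curl v|\le Ct\,\ell^{-4}.
\]
In case \textup{(i)}, $|\curl v|\le C_Nt^N\ell^{-2-2N}$ for every $N$. The constants depend on $\|v\|_{Y_T}$.
\end{lem}

\begin{proof}
Let $F=v\otimes v$ in case (i) and $F=U\otimes v+v\otimes U$ in case (ii). Extend $v$ and $U$ by zero to $t\le0$. By the integral equation, $\eta=\curl v$ satisfies
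\begin{equation}\label{vort}
(\pa_t-\Delta)\eta=-\curl\dv F
\end{equation}
in distributions on $(-\infty,T)\times\RR^3$, away from $\{0\}\times\Gamma$.

Fix $(t,x)$, let $\ell=\ell(t,x)$, and consider $Q=(t-\ell^2/16,t]\times B(x,\ell/4)$. If $d(x)\ge\sqrt t$, then $d\ge\ell/4$ on $Q$. Otherwise all times in $Q$ exceed $3t/4$. In both cases \eqref{vort} holds in $Q$ and $|v|\le C/\ell$ there. In case (ii) we also have $|\na^kU|\le C_k\ell^{-1-k}$ in $Q$.

Rescale $Q$ to unit size. Serrin's interior regularity argument (\cite{Serrin}, \cite[Chapter 13]{RRS}) now bounds all spatial derivatives of $v$ on a smaller cylinder. We recall its steps, none of which needs regularity of $v$ in time. Since $F$ is bounded, the $L^p$ theory of the heat equation gives $\eta\in L^p_{\rm loc}$ for all $p<\infty$. Since $\Delta v=-\curl\eta$, we get $\na v,\na F\in L^p_{\rm loc}$. Then \eqref{vort} makes $\eta$ H\"older continuous. From there on, each use of the Schauder estimates for these two equations gains a spatial derivative. Scaling back gives $|\na^kv|\le C_k\ell^{-1-k}$. As $v$ is continuous for $t>0$, so are these derivatives.

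Off $\Gamma$, equation \eqref{vort} now gives $|\pa_t\na^k\eta|\le C_kd^{-4-k}$, also across $t=0$. Since $\eta=0$ for $t<0$, we obtain $|\na^k\eta|\le C_k\,t\,d^{-4-k}$. In case (i) we have $\pa_t\eta=\Delta\eta+\curl(v\times\eta)$, where every term contains $\eta$. So the argument can be repeated, and yields $|\na^k\eta|\le C_{k,N}t^Nd^{-2-2N-k}$. We use these bounds where $d\ge\sqrt t$, and $|\eta|\le C\ell^{-2}$ elsewhere.
\end{proof}

\section{The linearized equation, short time existence}\label{sec:local}

For a Lamb--Oseen vortex $V$, write $\LL_Vw=\BB(V,w)+\BB(w,V)$.

\subsection{Invertibility of $I-\LL$}

\begin{lem}[Compactness]\label{lem:compact}
Let $T_n\to0$ and $\lambda_n\in[0,1]$, and suppose that
\[
\|w_n\|_{K_{T_n}}=1,\qquad\|w_n-\lambda_n\LL w_n\|_{K_{T_n}}\to0 .
\]
Then there are $t_n\le T_n$ and $x_n$ such that, along a subsequence, $\Rn w_n\rightharpoonup w$, where $w\neq0$ and $w=\LL_Vw$ for a Lamb--Oseen vortex $V$. If $\Gamma$ is a line, the axis of $V$ is parallel to it.
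\end{lem}

\begin{proof}
For large $n$, choose $(t_n,x_n)$ with $\sqrt{t_n}\,|\lambda_n\LL w_n(t_n,x_n)|\ge1/2$. Pass to a subsequence such that $\lambda_n\to\lambda$, $\Rn w_n\rightharpoonup w$, and Lemma \ref{lem:rescale} holds with a vortex $V'$. Put $V=\lambda V'$. Then $\lambda_n\Rn\LL w_n\to\LL_Vw$ at every point, and this sequence is bounded in $K_1$. Hence $w=\LL_Vw$ and $|\LL_Vw(1,0)|\ge1/2$.
\end{proof}

\begin{prop}[Liouville theorem]\label{prop:liouville}
If $V$ is a Lamb--Oseen vortex, $w\in K_1$ and $w=\LL_Vw$, then $w=0$.
\end{prop}

\begin{proof}
After a rigid motion we may take $\Gamma$ to be the $x_3$-axis and $V=U$. Then $w=\LL w\in Y_1$, and Lemma \ref{lem:reg} applies. In Steps 1--3 we assume that $w$ is independent of $x_3$. There we work in $\RR^2$ and write $w=(v,w_3)$ and $f=\pa_1v_2-\pa_2v_1$.

\smallskip\noindent\emph{Step 1: the axial component.}
By \eqref{kernel} and Minkowski's inequality,
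\begin{equation}\label{43}
\|w(t)\|_{L^{4/3}(\RR^2)}\lesssim\int_0^t(t-\tau)^{-1/2}\|(\sqrt\tau+r)^{-2}\|_{L^{4/3}(\RR^2)}\,d\tau\lesssim t^{1/4}.
\end{equation}
The projector $\PP$ does not change the third component of a field independent of $x_3$. So $(\pa_t+U\cdot\na-\Delta)w_3=0$, and $\|w_3(t)\|_{4/3}$ is nonincreasing. By \eqref{43}, $w_3=0$.

\smallskip\noindent\emph{Step 2: Gaussian decay.}
The vorticity satisfies
\begin{equation}\label{feq}
(\pa_t+U\cdot\na-\Delta)f=-\alpha\,v\cdot\na G=\frac{\alpha}{2t}\,G\;x\cdot v .
\end{equation}
Let $\Phi=t^{-1}e^{-r^2/5t}$ and $\Theta=t^{1/2}r^{-4}$. Since $x\cdot v$ is bounded, the right-hand side of \eqref{feq} is $O(\Phi/t)$. The operator $U\cdot\na$ annihilates radial functions, and for $r\ge6\sqrt t$,
\[
(\pa_t-\Delta)\Phi=\Big(\frac{r^2}{25t}-\frac15\Big)\frac\Phi t\ge\frac\Phi t,\qquad
(\pa_t-\Delta)\Theta=\Big(\frac1{2t}-\frac{16}{r^2}\Big)\Theta\ge0 .
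\]
By Lemma \ref{lem:reg}, $|f|\le Ct(\sqrt t+r)^{-4}$. Therefore $|f|\le C\Phi$ for $r\le6\sqrt t$, $|f|\le C\sqrt{t_0}\,\Theta$ at any time $t_0$, and $f\to0$ uniformly as $r\to\infty$. The maximum principle in $\{t\ge t_0,\ r\ge6\sqrt t\}$ gives
\[
|f|\le C(\Phi+\sqrt{t_0}\,\Theta)
\]
in that region, with $C$ independent of $t_0$. Letting $t_0\to0$, we obtain $|f|\le C\Phi$ everywhere.

\smallskip\noindent\emph{Step 3: the energy identity.}
Let $\chi\in C_c^\infty(\RR^2)$ equal $1$ near $0$, and $\chi_\rho=\chi(\cdot/\rho)$. Then
\[
\Big|\int f\chi_\rho\Big|\le\|v\|_{4/3}\|\na\chi_\rho\|_4=O(\rho^{-1/2}),
\]
so $\int f=0$. Since $v$ is divergence free and decays, it is the Biot--Savart velocity of $f$. By antisymmetry in $(x,y)$,
\[
\int f\;x\cdot v\,dx=-\frac1{2\pi}\iint f(x)f(y)\frac{x\cdot y^\perp}{|x-y|^2}\,dx\,dy=0 .
\]
Put $g=f/G$ and $E(t)=\int Gg^2$. By Step 2, $Gg^2\le Ct^{-1}e^{-3r^2/20t}$, so $E$ is bounded. From \eqref{feq}, $\pa_tG=\Delta G$ and $U\cdot\na G=0$ we get
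\[
(\pa_t+U\cdot\na-\Delta)(Gg^2)=-2G|\na g|^2+\frac\alpha t\,f\;x\cdot v .
\]
Integrate against $\chi_\rho$, move the spatial derivatives on the left onto $\chi_\rho$, and let $\rho\to\infty$. This gives $E'=-2\int G|\na g|^2$. Since $\int Gg=0$, the Gaussian Poincar\'e inequality reads $E\le2t\int G|\na g|^2$. Hence $(tE)'\le0$. As $tE(t)\to0$ when $t\to0$, we conclude that $f=0$, and so $w=0$.

\smallskip\noindent\emph{Step 4: dependence on $x_3$.}
Now let $w$ be arbitrary. Let $z$ be its convolution in $x_3$ with a real Schwartz function $\varphi$ whose Fourier transform has compact support. Then $z=\LL z$, and Bernstein's inequality gives $\|\pa_3z\|_{K_T}\le C_\varphi\|z\|_{K_T}$ for all $T\le1$.

Suppose that $\|z\|_{K_T}>0$ for every $T>0$. Apply Lemma \ref{lem:compact} with $T_n=1/n$, $\lambda_n=1$ and $w_n=z/\|z\|_{K_{T_n}}$. Since
\[
\|\pa_3\Rn w_n\|_{K_1}\le C_\varphi\sqrt{t_n}\to0,
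\]
the limit is independent of $x_3$. It is nonzero and solves the linearized equation for a vortex with vertical axis. This contradicts Steps 1--3.

Thus $z=0$ on some interval $(0,T]$. On $[T,1]$ the field $U$ is bounded, so $z=0$ there too by \eqref{kernel} and Gronwall's lemma. Letting $\varphi$ run through an approximate identity gives $w=0$.
\end{proof}

\begin{coro}\label{cor:inverse}
There are $T_1,\Lambda>0$ such that for every $T\le T_1$ the operator $I-\LL$ is invertible on $K_T$, and its inverse has norm at most $\Lambda$.
\end{coro}

\begin{proof}
There are $T_1$ and $\Lambda$ such that
\[
\|w\|_{K_T}\le\Lambda\|w-\lambda\LL w\|_{K_T}\qquad\text{for all }T\le T_1,\ \lambda\in[0,1],\ w\in K_T .
\]
Indeed, otherwise Lemma \ref{lem:compact} would contradict Proposition \ref{prop:liouville}. The operator $I-\lambda\LL$ is invertible for $\lambda=0$, and hence for $\lambda=1$ by the method of continuity.
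\end{proof}

\subsection{Short time existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $T\le T_1$ and $w\in K_T\cap M_T$, define
\[
\QQ(w)=(I-\LL)^{-1}\big(\BB(U,U)+\BB(w,w)\big).
\]
By \eqref{weq}, $U+w$ is a mild solution exactly when $\QQ(w)=w$. By \eqref{E2},
\begin{equation}\label{lip}
\|\QQ(w)-\QQ(w')\|_{K_T}\le C\Lambda\big(\|w\|_{M_T}+\|w'\|_{M_T}\big)\|w-w'\|_{K_T}.
\end{equation}

\emph{Uniqueness.} If $U+w$ and $U+w'$ are admissible, \eqref{lip} gives $w=w'$ on a short interval. Afterwards both solutions are bounded, and they agree by \eqref{kernel} and Gronwall's lemma.

\emph{Existence.} Let $A=1+\sup_T\|\BB(U,U)\|_{Y_T}$, which is finite by \eqref{E1}. The set
\[
\mathcal S=\{w:\ \|w\|_{K_T}\le\eps,\ \|w\|_{Y_T}\le A\}
\]
is closed in $K_T$, and $\|w\|_{M_T}\lesssim\sqrt{A\eps}$ on it by \eqref{E0}. For small $\eps$, the Lipschitz constant in \eqref{lip} is therefore at most $1/2$ on $\mathcal S$. Taking $w'=0$, we find
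\begin{equation}\label{self}
\|\QQ(w)\|_{K_T}\le\Lambda\beta(T)+\tfrac12\|w\|_{K_T}.
\end{equation}
By Corollary \ref{cor:error}, this is at most $\eps$ if $T$ is small. Next, $\QQ(w)=\BB(U,U)+\BB(w,w)+\LL\QQ(w)$, so \eqref{E1} gives
\[
\|\QQ(w)\|_{Y_T}\le A-1+CA\eps+C\eps\le A
\]
for small $\eps$. Choosing first $\eps$ and then $T$, we obtain a fixed point $w\in\mathcal S$. Applying \eqref{self} on $(0,t]$ gives $\|w\|_{K_t}\le2\Lambda\beta(t)\to0$. By \eqref{E0}, $\|w\|_{M_t}\to0$ as well. So $u=U+w$ is admissible and lies in $Y_T$.

\emph{Further properties.} Bounded mild solutions are smooth in space and time after their initial time \cite[Section 4]{KNSS}, so $u$ is smooth for $t>0$. Lemma \ref{lem:reg} gives \eqref{bounds}. We have $\|w(t)\|_\infty=o(t^{-1/2})$ and $\|\na^2w(t)\|_\infty=O(t^{-3/2})$, so \eqref{close} follows by interpolation. Finally $|\curl U|=|\alpha e^{t\Delta}\delta_\Gamma|\lesssim t^{-1}e^{-cd^2/t}$. Combining this with \eqref{bounds} and \eqref{close}, we get
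\begin{equation}\label{tail}
|\w-\curl U|\le o(1)\,t^{-1}(1+d/\sqrt t)^{-N}\qquad\text{as }t\to0,\text{ for every }N .
\end{equation}
Take $N=3$ and use \eqref{tube}. Then $\w-\curl U\to0$ in $\MM$, so $\w(t)\to\alpha\delta_\Gamma$ in distributions. The bound for $\w$ in $\MM$ follows from \eqref{bounds} and \eqref{tube}.
\end{proof}

\section{Helical symmetry and global in time existence}\label{sec:global}

We need the standard local theory in a subcritical Morrey space; compare \cite{Kato}.

\begin{lem}\label{lem:sub}
There is $c>0$ with the following property. Let $a$ be bounded and divergence free, with $[a]\le A$. Then $u=e^{t\Delta}a+\BB(u,u)$ has a unique bounded solution on $(0,cA^{-4}]$, and $\|u(t)\|_\infty\lesssim At^{-1/4}$. If $(1+d)a$ is bounded, so is $(1+d)u$.
\end{lem}

\begin{proof}
Let $\|v\|_*=\sup_{t\le T}\big([v(t)]+t^{1/4}\|v(t)\|_\infty\big)$, and let $\mu$ be either $1$ or $(1+d)^{-1}$. By \eqref{key}, $P_\rho*\mu\lesssim\mu$ uniformly in $\rho$. As in Lemma \ref{lem:bilinear}, we obtain $\|e^{t\Delta}a\|_*\lesssim A$, $\|e^{t\Delta}a/\mu\|_\infty\lesssim\|a/\mu\|_\infty$, and
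\[
\|\BB(u,v)\|_*\lesssim T^{1/4}\|u\|_*\|v\|_*,\qquad
\|\BB(u,v)/\mu\|_\infty\lesssim T^{1/4}\|u\|_*\|v/\mu\|_\infty .
\]
For $T=cA^{-4}$ the Picard iterates converge in $\|\cdot\|_*$ and stay below $C\|a/\mu\|_\infty\,\mu$. Uniqueness follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $T^*>0$ be the supremum of those $T$ for which there is an admissible solution $u\in Y_T$. By Theorem \ref{thm:local} and Lemma \ref{lem:reg}, it remains to prove that $u$ is helical and $T^*=\infty$.

The motions $S_\theta$ preserve the oriented curve $\Gamma$. So $U$ is helical, and $R_\theta^{-1}u(t,S_\theta x)$ is also an admissible solution. By uniqueness, $u$ is helical.

Suppose that $T^*<\infty$. Lemma \ref{lem:sub} continues $u$ from any $t<T^*$ up to time $t+c[u(t)]^{-4}$, and keeps it in the class $Y$. Hence
\begin{equation}\label{leray}
[u(t)]^4\ge\frac c{T^*-t},\qquad 0<t<T^* .
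\end{equation}

Let $\|\cdot\|_p$ be the norm of $L^p(D)$, where $D=\RR^2\times(\RR/2\pi\kappa\mathbb Z)$. If $v$ is helical, then $|v|$ and $|\na v|$ are invariant under the $S_\theta$. These motions map horizontal planes isometrically onto one another. So the norms of $v$ and $\na v$ on a horizontal plane are the same for all such planes, and are fixed multiples of the norms on $D$. H\"older's inequality and the planar Ladyzhenskaya inequality give
\begin{equation}\label{lady}
[v]\lesssim\|v\|_4,\qquad \|v\|_4^4\lesssim\|v\|_2^2\|\na v\|_2^2 .
\end{equation}

On each horizontal plane, $d$ is comparable to the distance to the single point of $\Gamma$ in that plane. Thus $\|\ell(t)^{-2}\|_2\lesssim t^{-1/2}$. For every $T<T^*$ it follows that $\sqrt t\,\|u\otimes u\|_2$ is bounded on $(0,T]$. By \eqref{kernel}, $w=u-U=\BB(u,u)$ is bounded in $L^2(D)$ there. It solves $\pa_tw-\Delta w=-\PP\dv(u\otimes u)$ with $u\otimes u\in L^2(D)$, so for $t>0$ it satisfies the energy identity
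\[
\frac12\frac d{dt}\|w\|_2^2+\|\na w\|_2^2=\int_D(u\cdot\na w)\cdot u=\int_D(u\cdot\na w)\cdot U .
\]
The right-hand side is at most $\|\na w\|_2\big(\|U\|_\infty\|w\|_2+\|U\|_4^2\big)$. Since $|U|\lesssim1/\ell$, we get
\[
\frac d{dt}\|w\|_2^2+\|\na w\|_2^2\le\frac Ct\big(\|w\|_2^2+1\big),
\]
where $C$ depends only on $\alpha$ and $\Gamma$. Therefore $\|w\|_2$ is bounded and $\|\na w\|_2^2$ is integrable on $(T^*/2,T^*)$. By \eqref{lady},
\[
\int_{T^*/2}^{T^*}[u]^4\,dt\lesssim\int_{T^*/2}^{T^*}\big(\|U\|_4^4+\|w\|_2^2\|\na w\|_2^2\big)\,dt<\infty .
\]
This contradicts \eqref{leray}.
\end{proof}

\appendix
\section{Appendix: comparison of the uniqueness classes}

Nothing here is used in the proofs of Theorems \ref{thm:local} and \ref{thm:global}. Let $\Gamma$ be smooth and $x_3$-periodic, and let $D$ be one period cell. Mild solutions in \cite{GH} are weakly continuous in a Morrey space and satisfy the Duhamel formula for $\w$, with $u$ given by the Biot--Savart law. They are compared with a field $\w^g$ of the form
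\[
\w^g=\frac\alpha{4\pi t}e^{-d^2/4t}\big(\mathfrak t+O(d)\big),
\]
cut off outside a thin tube around $\Gamma$. Here $\mathfrak t(x)$ is the unit tangent at the point of $\Gamma$ nearest to $x$. Let $\Sigma_s$ be the normal disc of small radius $r_0$ at $\gamma(s)$. With $\eta=\w-\w^g$, the hypothesis of \cite[Corollary 3.14]{GH} implies that, as $t\to0$,
\begin{equation}\label{GH}
\sup_s\big\|(1+d/\sqrt t)^m\eta\big\|_{L^2(\Sigma_s)}
+\big\|(1+d/\sqrt t)^m\eta\big\|_{L^3(D\cap\{d\ge r_0\})}=o(t^{-1/2}),
\end{equation}
where $m\ge2$ is fixed. The hypothesis itself has smooth cut-offs, and a Wiener algebra norm in $s$ in place of the supremum.

\begin{proof}[Proof of Proposition \ref{prop:class}]
By Lemma \ref{lem:rescale} and its proof, $t\w^g$ and $t\curl U$ have the same limit along a subsequence of any sequence $(t_n,x_n)$ with $t_n\to0$. So $t\|\w^g-\curl U\|_\infty\to0$. Both fields are $O(t^{-1}e^{-cd^2/t})$, and hence
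\begin{equation}\label{wg}
|\w^g-\curl U|\le o(1)\,t^{-1}(1+d/\sqrt t)^{-N}\qquad\text{for every }N .
\end{equation}

Assume \eqref{GH}. We claim that, uniformly over balls $B$ of any radius $\rho$,
\begin{equation}\label{balls}
\int_B|\w-\curl U|\le o(1)\min(\rho,\rho^2t^{-1/2})\le o(1)\,\rho^{3/2}t^{-1/4}.
\end{equation}
We check this for three pieces.
\begin{itemize}
\item For $\w^g-\curl U$, \eqref{wg} and \eqref{tube} give the bound $o(1)\min(\rho,\rho^3/t)$.
\item Inside the tube, Cauchy--Schwarz gives $\int_{\Sigma_s\cap B}|\eta|\le o(1)\min(1,\rho t^{-1/2})$. The ball meets $\Sigma_s$ only for $s$ in a set of length $O(\rho)$.
\item Outside the tube, $d^{-2}\in L^{3/2}(D)$, so $\eta\to0$ in $L^1\cap L^3$ there. This gives the bound $o(1)\min(\rho,\rho^2)$.
\end{itemize}
This proves \eqref{balls}. By the Biot--Savart law, \eqref{poisson} and a dyadic sum,
\[
P_\rho*|u-U|(x)\lesssim\int\frac{|\w-\curl U|(y)}{\rho^2+|x-y|^2}\,dy\le o(1)\,\rho^{-1/2}t^{-1/4}.
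\]
Thus $\|u-U\|_{M_t}\to0$, and $[u(t)]\le At^{-1/4}$ on some $(0,T]$.

By \eqref{GH}, $\w$ is bounded in $L^1\cap L^2(D)$ on each $[t_1,T]$ with $t_1>0$. So $u$ is bounded in $L^6(D)$ there. It satisfies the velocity form of Duhamel's formula between positive times, because the difference of the two sides is a harmonic field in $L^6(D)$. As $L^\infty_tL^6_x$ is a subcritical Serrin class, $u$ is bounded on each $[t_1,T]\times\RR^3$.

Apply Lemma \ref{lem:sub} starting at time $(1-\sigma)t$, with $\sigma=\frac12\min(1,cA^{-4})$. It gives $\|u(t)\|_\infty\le C_At^{-1/2}$, that is, $u\in K_T$. By \eqref{E2}, $u-U-\BB(u,u)$ is then well defined and lies in $M_T$. It is divergence free, and it is curl free by the Duhamel formula for $\w$. So it vanishes, and $u$ is admissible.

Conversely, let $u$ be the solution of Theorem \ref{thm:global}. It is the Biot--Savart velocity of $\w$, since the difference is harmonic and decays away from $\Gamma$. The vorticity is bounded in $\MM$ and weakly continuous up to $t=0$. Taking the curl of $u=U+\BB(u,u)$ gives the Duhamel formula for $\w$, which converges in $\MM$ because $u\in K_T$. Estimates \eqref{tail} and \eqref{wg} give \eqref{GH} for every $m$ and every small $r_0$. In the Frenet coordinates of a helix, helical fields do not depend on $s$. The Wiener algebra norm then reduces to a single Fourier mode, so the hypothesis of \cite[Corollary 3.14]{GH} holds.
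\end{proof}

\begin{remark}
After a positive time, the solution in \cite{GH} is continued within the class of helical local energy weak solutions. By weak--strong uniqueness \cite[Chapter 14]{LR}, a local energy solution coincides with a bounded mild solution that has the same initial data. Our solution is bounded on every $[t_1,T]$ with $t_1>0$, so it is also the only continuation in that class.
\end{remark}

\end{document}
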